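\documentclass[11pt,reqno]{amsart}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CAT}{C_{\rm AT}}
\newcommand{\CBF}{C_{\rm BF}}
\newcommand{\si}{\sigma}

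\title[Tensorization implies block factorization]{Approximate tensorization implies block factorization of the relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every Markov random field on a graph of maximum degree $\Delta$, approximate tensorization of entropy with constant $C$ implies block factorization of entropy, for all blocks and all weights, with constant $O(\Delta^2C)$. The implied constant is absolute. The spins take values in arbitrary spaces, the interactions may be unbounded or contain hard constraints, and the hypothesis concerns a single measure: no spatial mixing, lower bound on marginals, or uniformity in the boundary condition is required. We also show that the factor $\Delta^2$ is optimal. Thus, on graphs of bounded degree, the approximate Shearer inequality is equivalent to its single site case.
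\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\mu$ be the Gibbs measure of a spin system on a finite graph with vertex set $V$. Many sharp estimates on the relaxation of the Glauber dynamics rest on the \emph{approximate tensorization} of entropy,
\begin{equation}\label{AT}
\ent f\le C\sum_{x\in V}\mu\left[\ent_x f\right],\qquad f\ge0,
\end{equation}
where $\ent f=\mu[f\log(f/\mu f)]$, and $\ent_xf$ is the same functional computed with all spins other than $\si_x$ frozen. On $\bbZ^d$, under strong spatial mixing, \eqref{AT} holds uniformly in the volume and the boundary condition. This goes back to \cite{SZ,LY,MO,Cesi,DPP}; see also \cite{CMT}. On general graphs of bounded degree it follows from spectral independence, for finite spins with marginals bounded below \cite{CLV}.

To treat dynamics that resample whole regions, Caputo and Parisi \cite{CP} introduced the \emph{block factorization} of entropy. It holds with constant $C$ if, for all weights $\alpha_A\geq 0$, $A\subset V$, and all $f\ge0$,
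\begin{equation}\label{BF}
\gamma(\alpha)\ent f\le C\sum_{A\subset V}\alpha_A\,\mu\left[\ent_Af\right],
\qquad \gamma(\alpha)=\min_{x\in V}\sum_{A\ni x}\alpha_A .
\end{equation}
For product measures this is Shearer's inequality, with $C=1$. The inequality \eqref{BF} controls the entropy decay of every heat bath block dynamics, and it is the main input in the analysis of the Swendsen--Wang dynamics in \cite{BCPSV,BCCPSV}.

Taking all blocks to be single sites in \eqref{BF} gives \eqref{AT}. The opposite implication cannot be obtained by comparing the right hand sides. Indeed, when $A$ is an independent set one has $\mu[\ent_Af]\le\sum_{x\in A}\mu[\ent_xf]$, and for a parity function the two sides differ by a factor $|A|$. Accordingly, \eqref{BF} has been derived from structural hypotheses on $\mu$. The main theorem of \cite{CP} proves it for nearest neighbor systems on $\bbZ^d$ under strong spatial mixing. Blanca, Caputo, Chen, Parisi, \v{S}tefankovi\v{c} and Vigoda \cite{BCCPSV} prove it for finite spins on graphs of maximum degree $\Delta$, with $C=(2/b)^{O(\Delta(1+\eta/b))}$, assuming that under every pinning the system is $\eta$-spectrally independent and has nonzero marginals at least $b$. Bounds that do not depend on the degree are known under curvature conditions \cite{CS}, and under spectral conditions on the interaction or, for the Ising model, in the tree uniqueness regime \cite{CCP}.

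Two earlier results are close to a direct comparison of \eqref{AT} and \eqref{BF}. An intermediate step in \cite{BCCPSV} deduces \eqref{BF} from the factorization into uniformly random blocks of linear size. The latter follows from \eqref{AT} by iteration, so for the marginally bounded systems treated there one can extract a comparison whose constant depends on $b$ and $\Delta$. More recently, Blanca and Rafid \cite{BR} showed that \eqref{AT} implies optimal mixing of every systematic scan, at the price of a factor $\Delta(6b^{-6}\log(1/b))^{\Delta}$, for finite spins that are $b$-marginally bounded and connected under every pinning. For the variance they lose only a factor $\Delta^2$ and need neither assumption, as in the detectability lemma for products of projections \cite{AAV}.

Here we show that for the entropy the Markov property alone is enough. Let $\CAT$ and $\CBF$ be the best constants in \eqref{AT} and \eqref{BF}. We prove that every Markov random field on a graph of maximum degree $\Delta$ satisfies
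\begin{equation}\label{main}
\CAT\;\le\;\CBF\;\le\;K\Delta^2\,\CAT,
\end{equation}
with $K$ an absolute constant, and that $\Delta^2$ cannot be replaced by any function of smaller order. In particular, any hypothesis that gives \eqref{AT} on a graph of bounded degree also gives \eqref{BF}. This includes the mixing conditions of \cite{CP}, without the restriction to nearest neighbor interactions. It also includes situations where \eqref{AT} is known for one boundary condition only, where the spins are continuous or unbounded, or where $\CAT$ grows with the volume.

Let us describe the proof. By Shearer's inequality, as in \cite{BCSV,CP}, it is enough to bound $\ent f$ in terms of the largest value of $\mu[\ent_Af]$ over independent sets $A$. We do so by replacing $f$ with a function $g$ that has almost the same entropy and for which $\sum_x\mu[\ent_xg]$ is small; see Theorem~\ref{th:reg}. The natural attempt is to average $f$ over a sparse random set of sites. This fails because, for neighbors $x,y$, the quantity $\mu[\ent_y\mu_xf]$ is not bounded by a multiple of $\mu[\ent_xf+\ent_yf]$ in the absence of marginal bounds. Instead, we pick two sparse random sets and make their spins conditionally independent under $f\mu$, a device known in information theory from the copy lemma of \cite{ZY}. This smooths $f$ away from the two sets. It may make $f$ rough next to them, but the damage is again bounded by entropies of independent sets, so the operation can be repeated on the damaged region. Choosing the density of the sets at random among many scales makes the damage decay geometrically and keeps the smooth part under control. The example showing that $\Delta^2$ is optimal uses the sphere construction of Behrend \cite{Beh} to enforce a linear constraint on order $\Delta^2$ spins through tests that each involve at most $\Delta$ of them.

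Section~\ref{sec:setup} contains the setting and the statements. Section~\ref{sec:tools} develops the tools, and Section~\ref{sec:proof} gives the proofs of the main results.

\section{Setup and main results}\label{sec:setup}

\subsection{The spin system}
Let $G$ be a finite graph with vertex set $V$ and maximum degree at most $\Delta$, where $\Delta\ge1$. We write $d(\cdot,\cdot)$ for the graph distance and $N[A]=\{y:\,d(y,A)\le1\}$. Two sets $A,B\subset V$ are \emph{separated} if $d(A,B)\ge2$; the empty set is separated from every set. A set is \emph{independent} if its points are at mutual distance at least $2$, and \emph{sparse} if they are at mutual distance at least $3$. We often write $y$ for $\{y\}$.

Each vertex $x$ carries an arbitrary measurable space of spin values, and $\mu$ is a probability measure on the product of these spaces. For $A\subset V$, let $\mu_Af$ be the conditional expectation of $f$ given the spins outside $A$, and set
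\[
\ent_Af=\mu_A\left[f\log(f/\mu_Af)\right],\qquad \ent f=\ent_Vf .
\]
Throughout, ``$f\ge0$'' means that $f$ is nonnegative and $f\log^+\!f\in L^1(\mu)$.

\begin{definition}
The measure $\mu$ is a \emph{Markov random field} on $G$ if, whenever $A$ and $B$ are separated, $\si_A$ and $\si_B$ are conditionally independent given the remaining spins. Equivalently,
\begin{equation}\label{Markov}
\mu_A\mu_B=\mu_B\mu_A=\mu_{A\cup B}\qquad\text{for all separated }A,B.
\end{equation}
\end{definition}

We denote by $\CAT(\mu)$ and $\CBF(\mu)$ the smallest constants $C\in[1,\infty]$ for which \eqref{AT} and \eqref{BF} hold, respectively.

\subsection{Examples and remarks}\label{sec:examples}

\subsubsection{Gibbs measures}
Every probability measure of the form
\[
\mu(d\si)\;\propto\;\prod_{J}w_J(\si_J)\prod_{x\in V}m_x(d\si_x)
\]
is a Markov random field. Here $J$ runs over the cliques of $G$, the $w_J$ are nonnegative measurable functions, and the $m_x$ are $\sigma$-finite measures. Indeed, no clique meets two separated sets. The functions $w_J$ may vanish and need not be bounded.

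\subsubsection{Lattice systems}
For an interaction of range $r$ on $\bbZ^d$, the Gibbs measure in a finite region with a given boundary condition is a Markov random field on the graph joining sites at $\ell^\infty$ distance at most $r$. Thus one can take $\Delta=(2r+1)^d-1$. For nearest neighbor interactions one can take $\Delta=2d$.

\subsubsection{Logarithmic Sobolev inequalities}
Every probability measure satisfies
\begin{equation}\label{varent}
\var\sqrt f\le\ent f,
\end{equation}
see \cite[Lemma 1]{LO}. Hence the logarithmic Sobolev inequality $\ent f\le C\sum_x\mu[\var_x\sqrt f]$ for the heat bath dynamics implies \eqref{AT} with the same constant.

\subsection{Main results}

\begin{theorem}\label{th:main}
Let $\mu$ be a Markov random field on a graph of maximum degree at most $\Delta$. Then
\[
\CAT(\mu)\le\CBF(\mu)\le K\Delta^2\,\CAT(\mu),
\]
where $K$ is an absolute constant. One can take $K=10^{11}$.
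\end{theorem}

No effort has been made to reduce $K$. The dependence on the degree, on the other hand, is optimal.

\begin{theorem}\label{th:sharp}
For every $\Delta\ge5$ there is a Gibbs measure $\mu$ with finite spin spaces and pair interactions, on a graph of maximum degree at most $\Delta$, such that $\CAT(\mu)<\infty$ and
\[
\CBF(\mu)\ge\frac{\Delta^2}{100}\,\CAT(\mu).
\]
\end{theorem}

The example has hard constraints, and its spin spaces grow with $\Delta$. It does not rule out a better dependence on $\Delta$ within special classes of models.

The \emph{$\alpha$-weighted block dynamics} is the continuous time Markov chain in which each block $A$ is resampled from $\mu_A$ at rate $\alpha_A$. Its Dirichlet form is $\cE_\alpha(f,g)=\sum_A\alpha_A\,\mu[\cov_A(f,g)]$.

\begin{corollary}\label{cor}
Let $\mu$ be as in Theorem~\ref{th:main}, and suppose that $C:=K\Delta^2\CAT(\mu)$ is finite.
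\begin{enumerate}
\item For all weights $\alpha$ and all $f$ bounded away from $0$ and $\infty$,
\[
\gamma(\alpha)\ent f\le C\,\cE_\alpha(f,\log f).
\]
\item If $\mu$ has finite support and smallest atom $\mu_*<1$, then the total variation mixing time of the $\alpha$-weighted block dynamics is at most $C\gamma(\alpha)^{-1}\log\left(8\log(1/\mu_*)\right)$.
\item If $G$ is bipartite with parts $E$ and $O$, then $\ent\mu_O\mu_Ef\le(1-1/C)\ent f$ for all $f\ge0$.
\end{enumerate}
\end{corollary}

For the alternating scan, part (3) requires none of the marginal and connectivity assumptions of \cite{BR}. We do not treat general scan orders.

\section{Some key tools}\label{sec:tools}

In this section and in Sections~\ref{sec:reduction}--\ref{sec:iteration}, $\mu$ is a fixed Markov random field on $G$. We never use \eqref{AT} before the end of Section~\ref{sec:reduction}, nor after it until Section~\ref{sec:sharp}.

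\subsection{Preliminaries}
For $f\ge0$ and $A,B\subset V$, define
\begin{gather*}
D_f(A)=\mu[\ent_Af]=\ent f-\ent\mu_Af,\\
D_f(A\,|\,B)=D_f(A\cup B)-D_f(B)=\ent\mu_Bf-\ent\mu_{A\cup B}f.
\end{gather*}
These quantities are finite and nonnegative by Jensen's inequality. In particular, $D_f$ is nondecreasing. The following submodularity property is standard; see e.g.\ \cite{CP,BR}.

\begin{lemma}\label{lem:sub}
If $A,B,B'$ are pairwise separated, then
\begin{equation}\label{sub}
D_f(A\,|\,B\cup B')\le D_f(A\,|\,B).
\end{equation}
Consequently, if $A$ and $B$ are separated then $D_f(A\cup B)\le D_f(A)+D_f(B)$, and if in addition $A$ is independent then
\begin{equation}\label{subadd}
D_f(A\,|\,B)\le\sum_{y\in A}D_f(y\,|\,B).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=\mu_Bf$ and $\Phi(a,b)=a\log(a/b)-a+b$. By \eqref{Markov},
\[
D_f(A\,|\,B)=\mu\left[\Phi(\varphi,\mu_A\varphi)\right],\qquad
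D_f(A\,|\,B\cup B')=\mu\left[\Phi(\mu_{B'}\varphi,\mu_{B'}\mu_A\varphi)\right].
\]
Since $\Phi$ is jointly convex, \eqref{sub} follows from Jensen's inequality for $\mu_{B'}$. The second claim is \eqref{sub} with $B=\emptyset$. For the third, add the points of $A$ to $B$ one at a time and apply \eqref{sub} to each increment.
\end{proof}

\subsection{A decoupling lemma}
Let $S_1,S_2$ be separated sets and $S=S_1\cup S_2$. Given $f\ge0$, define
\begin{equation}\label{decouple}
g=\frac{(\mu_{S_1}f)(\mu_{S_2}f)}{\mu_Sf},
\end{equation}
with $0/0=0$. When $f$ is a probability density, $g\mu$ is obtained from $f\mu$ by making $\si_{S_1}$ and $\si_{S_2}$ conditionally independent given the other spins.

\begin{lemma}\label{lem:decouple}
The function $g$ has finite entropy and satisfies:
\begin{enumerate}
\item $0\le\ent f-\ent g\le D_f(S_1)$;
\item if $y$ is separated from $S$, then
\[
D_g(y)\le D_f(y\,|\,S_1)+D_f(y\,|\,S_2)-D_f(y\,|\,S);
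\]
\item for every $A\subset V$,
\[
D_g(A)\le D_f(A\,|\,S_2)+D_f(S_2\,|\,S_1),
\]
and the same holds with $S_1$ and $S_2$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Markov} we have $\mu_{S_1}g=\mu_{S_1}f$ and $\mu_{S_2}g=\mu_{S_2}f$. Therefore
\begin{equation}\label{same}
\mu_Bg=\mu_Bf\qquad\text{whenever }B\supset S_1\text{ or }B\supset S_2 .
\end{equation}
Take logarithms in \eqref{decouple} and integrate against $g\mu$. By \eqref{same} each of the three terms is integrable, and
\begin{equation}\label{entg}
\ent g=\ent\mu_{S_1}f+\ent\mu_{S_2}f-\ent\mu_Sf .
\end{equation}
Thus $\ent f-\ent g=D_f(S_1)-D_f(S_1\,|\,S_2)$, and (1) follows from Lemma~\ref{lem:sub}.

For (2), Lemma~\ref{lem:sub} gives $D_g(S_1\,|\,y\cup S_2)\le D_g(S_1\,|\,y)$, that is
\[
D_g(y)\le D_g(y\cup S_1)+D_g(y\cup S_2)-D_g(y\cup S).
\]
By \eqref{same} the right hand side equals
\[
\ent g-\ent\mu_{y\cup S_1}f-\ent\mu_{y\cup S_2}f+\ent\mu_{y\cup S}f,
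\]
and substituting \eqref{entg} gives the claim.

Finally, by monotonicity, \eqref{same} and \eqref{entg},
\[
D_g(A)\le D_g(A\cup S_2)=\ent g-\ent\mu_{A\cup S_2}f=D_f(S_2\,|\,S_1)+D_f(A\,|\,S_2).\qedhere
\]
\end{proof}

\subsection{Random sparse sets}\label{sec:random}
From now on
\[
\lambda=\frac1{400\Delta^2}.
\]
Given $R\subset V$, let $\cI$ be a random sparse subset of $R$, which takes the value $I$ with probability proportional to $\lambda^{|I|}$. For $p\in(0,1]$, let $\cI_p$ be obtained by keeping each point of $\cI$ independently with probability $p$. The symbol $\bbE$ always refers to this kind of auxiliary randomness.

\begin{lemma}\label{lem:insert}
Let $F$ be a nonnegative function on sparse sets, nonincreasing with respect to inclusion. For all $z\in R$ and $p\in(0,1]$,
\[
\frac{\lambda p}2\,\bbE F(\cI_p)\;\le\;\bbE\left[\ind_{z\in\cI_p}F(\cI_p\setminus z)\right]\;\le\;\lambda p\,\bbE F(\cI_p).
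\]
\end{lemma}

\begin{proof}
Averaging $F$ over the thinning gives another nonincreasing function, so we may assume $p=1$. Let $B$ be the ball of radius $2$ around $z$, let $\Xi$ be the normalizing constant in the law of $\cI$, and put
\[
Q=\Xi^{-1}\sum_J\lambda^{|J|}F(J),
\]
the sum being over sparse $J\subset R\setminus B$. The sparse subsets of $R$ containing $z$ are exactly the sets $J\cup z$. Hence the middle term in the statement equals $\lambda Q$. Clearly $Q\le\bbE F(\cI)$. Conversely, since $|B|\le\Delta^2+1$,
\[
\bbE F(\cI)\le\bbE F(\cI\setminus B)\le(1+\lambda)^{|B|}Q\le2Q.\qedhere
\]
\end{proof}

The next definition describes the functions that occur in our recursion. They may be rough on a set $R$, but only by a total amount $X$ on each independent subset of $R$. For $u:V\to[0,\infty)$ we write $u(A)=\sum_{y\in A}u_y$.

\begin{definition}\label{def:control}
Let $R\subset V$, $X\ge0$ and $u:V\to[0,\infty)$. A function $f\ge0$ is \emph{controlled by} $(R,X,u)$ if
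\begin{enumerate}
\item[(a)] $D_f(y)\le u_y$ for all $y\notin R$;
\item[(b)] $D_f(A)\le X+u(A)$ for all independent sets $A\subset R$.
\end{enumerate}
\end{definition}

For $y\in V$ and a sparse set $S$, put
\begin{equation}\label{delta}
\delta_y(S)=D_f\big(y\,\big|\,S\setminus N[y]\big).
\end{equation}
By Lemma~\ref{lem:sub}, $\delta_y$ is nonnegative and nonincreasing. The next lemma says that averaging over a random sparse subset of $R$ removes most of the roughness. The counting behind it is of the kind used in correlation rounding, or ``pinning'', lemmas; see e.g.\ \cite{Mon}.

\begin{lemma}\label{lem:area}
If $f$ is controlled by $(R,X,u)$, then for all $p\in(0,1]$,
\[
\sum_{y\in V}\bbE\big(\delta_y(\cI_p)-u_y\big)_+\le\frac{2X}{\lambda p}.
\]
\end{lemma}

\begin{proof}
The terms with $y\notin R$ vanish, since $\delta_y\le D_f(y)\le u_y$. By the first inequality of Lemma~\ref{lem:insert}, applied to $F=(\delta_y-u_y)_+$, the sum of the others is at most
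\[
\frac2{\lambda p}\,\bbE\sum_{y\in\cI_p}\big(D_f(y\,|\,\cI_p\setminus y)-u_y\big)_+ .
\]
Fix a sparse set $S\subset R$, and let $U$ be the set of $y\in S$ with $D_f(y\,|\,S\setminus y)>u_y$. Adding the points of $U$ one at a time and using \eqref{sub}, we find $D_f(U)\ge\sum_{y\in U}D_f(y\,|\,S\setminus y)$. Therefore
\[
\sum_{y\in S}\big(D_f(y\,|\,S\setminus y)-u_y\big)_+\le D_f(U)-u(U)\le X.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Reduction to independent sets}\label{sec:reduction}
Define
\[
D_*(f)=\max\{D_f(A):\ A\subset V\text{ independent}\}.
\]
The following form of Shearer's inequality plays the role of the reduction to even and odd sites in \cite{CP}.

\begin{proposition}\label{prop:shearer}
For all $f\ge0$ and all weights $\alpha$,
\[
\gamma(\alpha)D_*(f)\le\sum_{B\subset V}\alpha_BD_f(B).
\]
\end{proposition}

\begin{proof}
Fix an independent set $A$ and an ordering of $A$, and let $A_y$ be the set of predecessors of $y$. For every $B$, monotonicity and \eqref{sub} give
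\[
D_f(B)\ge D_f(A\cap B)=\sum_{y\in A\cap B}D_f(y\,|\,A_y\cap B)\ge\sum_{y\in A\cap B}D_f(y\,|\,A_y).
\]
Multiply by $\alpha_B$, sum over $B$, and use $\sum_{y\in A}D_f(y\,|\,A_y)=D_f(A)$.
\end{proof}

The core of the paper is the following regularization theorem, which holds for every Markov random field.

\begin{theorem}\label{th:reg}
For every $f\ge0$ there is $g\ge0$ such that
\[
\ent f\le\ent g+3D_*(f),\qquad \sum_{x\in V}D_g(x)\le6\cdot10^{10}\Delta^2D_*(f).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first inequality is immediate. For the second, apply \eqref{AT} to the function $g$ of Theorem~\ref{th:reg}. Since $\CAT(\mu)\ge1$, this gives
\[
\ent f\le\big(3+6\cdot10^{10}\Delta^2\CAT(\mu)\big)D_*(f)\le10^{11}\Delta^2\CAT(\mu)D_*(f).
\]
Now use Proposition~\ref{prop:shearer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) follows from Jensen's inequality in the form $\ent_Af\le\cov_A(f,\log f)$. By (1), the relative entropy at time $t$ is at most $e^{-\gamma(\alpha)t/C}\log(1/\mu_*)$, and Pinsker's inequality gives (2). For (3), apply \eqref{BF} with the two blocks $E,O$ to $\varphi=\mu_Ef$. Since $D_\varphi(E)=0$, we get $\ent\varphi\le C(\ent\varphi-\ent\mu_O\varphi)$, and $\ent\varphi\le\ent f$.
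\end{proof}

\subsection{The recursive step}\label{sec:step}
The damaged region moves by one lattice step at each iteration, so we need to monitor $u$ in a whole neighborhood of $R$. Let $M$ be the adjacency matrix of $G$, and define
\[
\Gamma=\sum_{j\ge0}\Big(\frac{M}{2\Delta}\Big)^j,\qquad w_R(y)=\sum_{z\in R}\Gamma(y,z).
\]
The matrix $\Gamma$ has nonnegative entries, diagonal entries at least $1$, and row sums at most $2$. Moreover $\Gamma M\le2\Delta\Gamma$ entrywise, and $\ind_{N[S]}\le\ind_S+M\ind_S$. Hence, for all $R,S\subset V$,
\begin{equation}\label{weights}
\ind_R\le w_R\le2,\qquad w_{N[S]}\le3\Delta\,w_S .
\end{equation}
The size of a triple $(R,X,u)$ will be measured by
\[
Z=Z(R,X,u)=X+\lambda\sum_{y\in V}w_R(y)u_y .
\]

\begin{proposition}\label{prop:step}
Let $f$ be controlled by $(R,X,u)$. Let $\ell\ge22$ be an integer and $\varepsilon_\ell=\frac1{16}(31/32)^{\ell-1}$. There is a random quadruple $(g,R',X',u')$, taking finitely many values, such that $g$ is controlled by $(R',X',u')$, $\ent g\le\ent f$, and
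\begin{align}
\bbE\left[\ent f-\ent g\right]&\le Z,\label{step1}\\
\bbE\,Z(R',X',u')&\le Z/4,\label{step2}\\
\bbE\,u'(V)&\le(1+\varepsilon_\ell)\big(u(V)+2^{\ell+1}X/\lambda\big).\label{step3}
\end{align}
\end{proposition}

\begin{proof}
\emph{Construction.} For $j=1,\dots,\ell$, let $\pi_j$ be proportional to $(32/31)^j$, with $\sum_j\pi_j=1$. Since $(31/32)^{22}<1/2$,
\begin{equation}\label{pi}
\pi_j\le\pi_\ell=\frac{1/32}{1-(31/32)^\ell}\le\frac1{16},\qquad \pi_1\le\varepsilon_\ell .
\end{equation}
Choose $p=2^{-j}$ with probability $\pi_j$. Independently, sample $\cI\subset R$ as in Section~\ref{sec:random}. Each point of $\cI$, independently, is put in $S_1$ with probability $p$, is put in $S_2$ with probability $p$, and is discarded otherwise. Set $S=S_1\cup S_2$. Given $p$, each of $S_1,S_2$ has the law of $\cI_p$, and $S$ has the law of $\cI_{2p}$. Note that $d(S_1,S_2)\ge3$. Let $g$ be given by \eqref{decouple}, and with $\delta_y$ as in \eqref{delta} put
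\begin{gather*}
R'=N[S],\qquad X'=D_f(S_1\,|\,S_2)+D_f(S_2\,|\,S_1),\\
u'_y=\delta_y(S_1)+\delta_y(S_2)-\delta_y(S).
\end{gather*}
Since $\delta_y$ is nonnegative and nonincreasing,
\begin{equation}\label{uprime}
\max\{\delta_y(S_1),\delta_y(S_2)\}\le u'_y\le\delta_y(S_1)+\delta_y(S_2).
\end{equation}

\smallskip
\emph{The function $g$ is controlled by $(R',X',u')$.} Condition (a) of Definition~\ref{def:control} is Lemma~\ref{lem:decouple}(2). For (b), let $A\subset R'$ be independent and write it as the disjoint union of $A_1=A\cap N[S_1]$ and $A_2=A\cap N[S_2]$. The set $A_1$ is separated from $S_2$, because $d(S_1,S_2)\ge3$. By Lemma~\ref{lem:decouple}(3), \eqref{subadd} and \eqref{uprime},
\[
D_g(A_1)\le D_f(S_2\,|\,S_1)+\sum_{y\in A_1}\delta_y(S_2)\le D_f(S_2\,|\,S_1)+u'(A_1).
\]
The symmetric bound holds for $A_2$. Since $D_g(A)\le D_g(A_1)+D_g(A_2)$, condition (b) follows.

\smallskip
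\emph{Proof of \eqref{step1}.} Let $h(q)=\bbE D_f(\cI_q)$, a nonnegative and nondecreasing function of $q\in(0,1]$. Lemma~\ref{lem:insert} with $F=1$ shows that each $z\in R$ belongs to $\cI$ with probability at most $\lambda$. Hence, by (b) and \eqref{weights},
\begin{equation}\label{h1}
h(1)\le X+\lambda u(R)\le Z.
\end{equation}
By Lemma~\ref{lem:decouple}(1), $0\le\ent f-\ent g\le D_f(S_1)\le D_f(\cI)$. This proves \eqref{step1}.

\smallskip
\emph{Proof of \eqref{step2}.} Given $p$, the mean of $X'$ is $2(h(2p)-h(p))$. These increments telescope, so \eqref{pi} and \eqref{h1} give
\begin{equation}\label{Xprime}
\bbE X'=2\sum_{j=1}^\ell\pi_j\big(h(2^{1-j})-h(2^{-j})\big)\le\frac{h(1)}8\le\frac Z8 .
\end{equation}
Next, write $\varphi_y(q)=\bbE\delta_y(\cI_q)$ and $e_y(q)=\bbE(\delta_y(\cI_q)-u_y)_+$. By Lemma~\ref{lem:area},
\begin{equation}\label{phi}
0\le\varphi_y(q)\le u_y+e_y(q),\qquad\sum_{y\in V}e_y(q)\le\frac{2X}{\lambda q}.
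\end{equation}
Fix $y\in V$ and $z\in R$. Given $p$ and $\cI$, the fate of $z$ is independent of $S_1\setminus z$, and $z$ is twice as likely to be in $S$ as in $S_1$. Therefore, by Lemma~\ref{lem:insert},
\begin{align*}
\bbE\left[\ind_{z\in S}\,\delta_y(S_1)\,|\,p\right]
&\le\bbE\left[\ind_{z\in S}\,\delta_y(S_1\setminus z)\,|\,p\right]\\
&=2\,\bbE\left[\ind_{z\in S_1}\delta_y(S_1\setminus z)\,|\,p\right]\le2\lambda p\,\varphi_y(p).
\end{align*}
The same holds for $S_2$. Using \eqref{weights}, \eqref{uprime} and \eqref{phi}, we obtain
\begin{align*}
\bbE\Big[\sum_yw_{R'}(y)u'_y\,\Big|\,p\Big]
&\le3\Delta\sum_y\sum_{z\in R}\Gamma(y,z)\,\bbE\left[\ind_{z\in S}\big(\delta_y(S_1)+\delta_y(S_2)\big)\,|\,p\right]\\
&\le12\Delta\,\lambda p\sum_yw_R(y)\varphi_y(p)\\
&\le12\Delta\Big(\lambda p\sum_yw_R(y)u_y+4X\Big)\le48\Delta Z.
\end{align*}
Since $48\Delta\lambda\le1/8$, this and \eqref{Xprime} prove \eqref{step2}.

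\smallskip
\emph{Proof of \eqref{step3}.} Given $p$, the mean of $u'_y$ is $2\varphi_y(p)-\varphi_y(2p)$. Setting $\pi_{\ell+1}=0$ and summing by parts,
\[
\bbE u'_y=\sum_{j=1}^\ell(2\pi_j-\pi_{j+1})\,\varphi_y(2^{-j})-\pi_1\varphi_y(1).
\]
The coefficients $2\pi_j-\pi_{j+1}$ are nonnegative, and their sum is $1+\pi_1\le1+\varepsilon_\ell$. By \eqref{phi}, $\sum_y\varphi_y(2^{-j})\le u(V)+2^{\ell+1}X/\lambda$ for all $j\le\ell$. Discarding the last term and summing over $y$ gives \eqref{step3}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:reg}}\label{sec:iteration}
Write $D_*=D_*(f)$. The function $f_0=f$ is controlled by $(R_0,X_0,u_0)=(V,D_*,0)$, and this triple has size $Z_0=D_*$. Given $(f_i,R_i,X_i,u_i)$, produce the next quadruple by Proposition~\ref{prop:step} with $\ell=22+i$. By \eqref{step2} and \eqref{step1},
\begin{equation}\label{iter1}
\bbE X_i\le\bbE Z_i\le4^{-i}D_*,\qquad\bbE\left[\ent f-\ent f_i\right]\le\tfrac43D_*.
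\end{equation}
Since $\sum_{\ell\ge22}\varepsilon_\ell=2(31/32)^{21}<\log3$, iterating \eqref{step3} gives
\[
\bbE u_i(V)\le3\sum_{j\ge0}2^{23+j}\,\frac{4^{-j}D_*}\lambda=1200\cdot2^{24}\Delta^2D_*.
\]
By Definition~\ref{def:control}, $\sum_xD_{f_i}(x)\le u_i(V)+|V|X_i$. Thus, if $i$ is such that $4^i\ge|V|$,
\begin{equation}\label{iter2}
\bbE\sum_{x\in V}D_{f_i}(x)\le\big(1200\cdot2^{24}\Delta^2+1\big)D_*\le3\cdot10^{10}\Delta^2D_*.
\end{equation}
The random variables $\ent f-\ent f_i$ and $\sum_xD_{f_i}(x)$ are nonnegative. By Markov's inequality, \eqref{iter1} and \eqref{iter2}, the first exceeds $3D_*$ with probability at most $4/9$, and the second exceeds $6\cdot10^{10}\Delta^2D_*$ with probability at most $1/2$. Some realization $g$ of $f_i$ therefore satisfies both bounds. \qed

\subsection{Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}
Let $s=\lfloor(\Delta-1)/2\rfloor\ge2$ and $n=s^2$, so that $n\ge\Delta^2/9$. We construct a system that can remain in a metastable state only by keeping the sum of $n$ spins fixed. A block containing all these spins pays for the constraint once, whereas the single sites pay for it $n$ times.

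\subsubsection*{Step 1: a rigid set of configurations}
Let $I$ be a set of $n$ \emph{data sites}, divided into groups $I_1,\dots,I_s$ of size $s$. Each data spin takes values in $\cX=\{1,\dots,n\}^m$, where $m\ge2$ is so large that $(3mn^4)^n\le n^m$. Put $L=\log|\cX|=m\log n$.

For $\xi\in\cX^I$, the vector $\sum_i\xi_i$ takes at most $n^{2m}$ values. Let $v$ be a most frequent one, and define, for $a,b\in\{1,\dots,s\}$,
\[
y_a(\xi)=s\sum_{i\in I_a}\xi_i-v,\qquad q_{ab}(\xi)=\langle y_a(\xi),y_b(\xi)\rangle .
\]
The entries of $y_a$ are integers of absolute value at most $n^2$, so each of the $n$ functions $q_{ab}$ takes at most $3mn^4$ values. By the pigeonhole principle there are numbers $t_{ab}$ such that
\[
\cA=\{\xi\in\cX^I:\ q_{ab}(\xi)=t_{ab}\text{ for all }a,b\}
\]
contains at least $n^{-2m}(3mn^4)^{-n}|\cX|^n$ configurations with sum $v$. Now $\sum_{a,b}q_{ab}(\xi)=s^2\,|\sum_i\xi_i-v|^2$. Hence $\sum_{a,b}t_{ab}=0$, and we conclude that
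\begin{equation}\label{code}
\sum_{i\in I}\xi_i=v\quad\text{for \emph{every} }\xi\in\cA,\qquad\log\frac{|\cX|^n}{|\cA|}\le3L .
\end{equation}
Number the equations defining $\cA$ by $k=1,\dots,n$. The $k$-th equation involves only the spins in a set $J_k$ of the form $I_a\cup I_b$.

\subsubsection*{Step 2: the measure}
We add \emph{check sites} $c_1,\dots,c_n$, \emph{relay sites} $r_1,\dots,r_n$, and a \emph{switch} $o$. The site $c_k$ is adjacent to $r_k$ and to all of $J_k$, and $r_1,\dots,r_n,o$ form a path in this order. The maximum degree is at most $2s+1\le\Delta$. The new spins and the hard constraints are as follows.
\begin{itemize}
\item The spin at $c_k$ is either $0$, or a configuration $\tau\in\cX^{J_k}$ that violates the $k$-th equation. The value $\tau$ requires $\xi_i=\tau_i$ for all $i\in J_k$.
\item The spin at $r_k$ is $0$, $\uparrow$ or $\leftarrow$. The value $\uparrow$ requires $\si_{c_k}\ne0$. The value $\leftarrow$ requires $k\ge2$ and $\si_{r_{k-1}}\ne0$. The site $r_n$ has a further value $*$, which requires $\si_o=1$.
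\item The spin at $o$ is $0$ or $1$, and the value $1$ requires $\si_{r_n}\ne0$.
\end{itemize}
Let $\Omega$ be the set of allowed configurations, and let $\kappa(\si)$ be the number of check and relay sites with nonzero spin. For parameters $\Lambda>1$ and $T>0$, define
\[
\mu(\si)\propto\Lambda^{\kappa(\si)}e^{T\si_o},\qquad\si\in\Omega .
\]
This is a Gibbs measure with pair interactions. Let $\Omega_j=\{\si\in\Omega:\,\si_o=j\}$ for $j=0,1$. Let $\cS\subset\Omega_0$ be the set where $\xi\in\cA$ and all other spins are $0$, and let $\cT=\{\si\in\Omega_0:\,\si_{r_n}\ne0\}$. We use two properties of the constraints.

\begin{enumerate}
\item[(P1)] From any $\si\in\Omega_0\setminus(\cS\cup\cT)$ one can increase $\kappa$ by changing one spin. Indeed, if some relay is nonzero, give the value $\leftarrow$ to the successor of the last such relay. Otherwise, if some $c_k$ is nonzero, give $r_k$ the value $\uparrow$. Otherwise $\xi\notin\cA$, and some check can be made nonzero.
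\item[(P2)] The set $\Omega_1$ is connected by single site moves within $\Omega_1$. To see this, give $r_n$ the value $*$, and then set $r_{n-1},\dots,r_1$ and the checks to $0$, after which the data are free. Also, each $\si\in\Omega_0$ is connected to $\cT$ within $\Omega_0$: set $r_n,\dots,r_1$ and the checks to $0$, move the data out of $\cA$, and apply (P1) repeatedly. Switching $o$ leads from $\cT$ to $\Omega_1$.
\end{enumerate}

For a probability measure $\nu=f\mu$ on $\Omega$ we write $D_\nu=D_f$. With $H_\nu$ denoting Shannon entropy,
\begin{equation}\label{cross}
D_\nu(x)=\nu\left[-\log\mu(\si_x\,|\,\si_{V\setminus x})\right]-H_\nu(\si_x\,|\,\si_{V\setminus x}).
\end{equation}
For $x\ne o$, this does not depend on $T$. We claim that $\Lambda$ can be fixed so that every probability measure $\nu_0$ on $\Omega_0$ satisfies
\begin{equation}\label{alt}
\nu_0(\cT)\ge\frac1{16}\qquad\text{or}\qquad\sum_{x\ne o}D_{\nu_0}(x)\ge\frac{nL}2 .
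\end{equation}
Suppose that both fail, and let $B$ be the sum of the logarithms of the sizes of all the spin spaces. By (P1) and \eqref{cross},
\[
\nu_0\big(\Omega_0\setminus(\cS\cup\cT)\big)\log\Lambda\le\frac{nL}2+B.
\]
Choose $\log\Lambda=8nL+16B$. Then $\nu_0(\cS)\ge7/8$. On $\cS$, the conditional law under $\mu$ of a data spin $\xi_i$ is uniform on $\cX$, while by \eqref{code} its value is determined by the other spins. By \eqref{cross} and Fano's inequality,
\[
D_{\nu_0}(i)\ge\tfrac78L-\big(\log2+\tfrac18L\big)\ge\tfrac12L,\qquad i\in I,
\]
since $L\ge4\log2$. Summing over $i$ gives a contradiction, which proves \eqref{alt}.

From now on only $T$ varies, and $K_1,K_2,\dots$ denote constants independent of $T$. The measures $\mu^j=\mu(\cdot\,|\,\Omega_j)$ do not depend on $T$, and $\theta=\mu(\Omega_0)$ satisfies
\begin{equation}\label{theta}
K_1^{-1}e^{-T}\le\theta\le K_1e^{-T},\qquad1-\theta\ge K_1^{-1}.
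\end{equation}

\subsubsection*{Step 3: lower bound on $\CBF$}
Take $f=\ind_\cS/\mu(\cS)$. Give weight one to the block $I$ and to each single site outside $I$, so that $\gamma(\alpha)=1$. At a configuration in $\cS$ no single spin outside $I$ can change, hence $D_f(x)=0$ for $x\notin I$. Moreover $D_f(I)=\log(|\cX|^n/|\cA|)\le3L$ and $\ent f\ge\log(1/\theta)$. Therefore
\begin{equation}\label{lowerBF}
\CBF(\mu)\ge\frac{T-\log K_1}{3L}.
\end{equation}

\subsubsection*{Step 4: upper bound on $\CAT$}
Let $\nu=f\mu$ be a probability measure, and set $\cD=\sum_xD_\nu(x)$. Write $\nu=t\nu_0+(1-t)\nu_1$, with $\nu_j$ a probability measure on $\Omega_j$. Then
\begin{equation}\label{split}
D_\nu(x)=tD_{\nu_0}(x)+(1-t)D_{\nu_1}(x),\qquad x\ne o.
\end{equation}
Let $K_2=16K_1e^{8nL+1}$. We distinguish two cases.

\smallskip
\emph{Case 1: $t<K_2\theta$.} By \eqref{theta}, $f\le K_3$. Thus
\[
\ent f\le\mu\left[(f-1)^2\right]\le\big(1+\sqrt{K_3}\big)^2\mu\big[(\sqrt f-1)^2\big]\le2\big(1+\sqrt{K_3}\big)^2\var\sqrt f .
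\]
Fix $\si^*\in\Omega_1$. By (P2), each $\si\in\Omega$ is joined to $\si^*$ by a path of single site moves, independent of $T$, that never goes from $\Omega_1$ to $\Omega_0$. Along this path $\mu\ge\mu(\si)/K_4$. If a step of the path joins $\si'$ and $\si''$ by a move at $x$, then for every function $\psi$,
\[
\min\{\mu(\si'),\mu(\si'')\}\big(\psi(\si')-\psi(\si'')\big)^2\le K_5\,\mu[\var_x\psi].
\]
By the Cauchy--Schwarz inequality along the paths,
\[
\var\psi\le\sum_\si\mu(\si)\big(\psi(\si)-\psi(\si^*)\big)^2\le K_6\sum_x\mu[\var_x\psi].
\]
Taking $\psi=\sqrt f$ and using \eqref{varent} at each site, we obtain $\ent f\le K_7\cD$.

The same argument applies to the fixed measure $\mu^1$, whose support is connected and with respect to which all densities are bounded. Writing $H(\cdot\,|\,\cdot)$ for relative entropy, it gives
\begin{equation}\label{AT1}
H(\nu_1\,|\,\mu^1)\le K_8\sum_{x\ne o}D_{\nu_1}(x)
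\end{equation}
for every probability measure $\nu_1$ on $\Omega_1$.

\smallskip
\emph{Case 2: $t\ge K_2\theta$.} We first show that
\begin{equation}\label{drift}
\cD\ge t\,nL/2 .
\end{equation}
If $\nu_0$ satisfies the second alternative in \eqref{alt}, this follows from \eqref{split}. Otherwise $a=\nu(\cT)\ge t/16$, and so $ae^T\ge e^{8nL+1}$ by \eqref{theta}. The quantity $D_\nu(o)$ is the relative entropy of $\nu$ with respect to the law obtained from $\nu$ by resampling the switch. The latter gives $\cT$ probability at most $e^{-T}$. By data processing,
\[
D_\nu(o)\ge a\log(ae^T)+(1-a)\log(1-a)\ge a\big(\log(ae^T)-1\big)\ge\frac t{16}\cdot8nL,
\]
which proves \eqref{drift}. Since $t\ge\theta$, the chain rule gives
\[
\ent f\le t\log(t/\theta)+tH(\nu_0\,|\,\mu^0)+(1-t)H(\nu_1\,|\,\mu^1)\le t(T+K_9)+K_8\cD,
\]
where we used \eqref{theta}, \eqref{split} and \eqref{AT1}. By \eqref{drift}, this is at most $\big(2T/(nL)+K_{10}\big)\cD$.

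\smallskip
Together, the two cases show that $\CAT(\mu)\le2T/(nL)+K_{11}$. Comparing with \eqref{lowerBF},
\[
\liminf_{T\to\infty}\frac{\CBF(\mu)}{\CAT(\mu)}\ge\frac n6\ge\frac{\Delta^2}{54},
\]
and the theorem follows by taking $T$ large. \qed

\end{document}
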